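# Faster algorithms for Cluster Vertex Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Cluster Vertex Deletion deterministically in $O(1.695^k(n+m))$ time and polynomial space. The best previous branching algorithm has base 1.7549. We also improve both quantitative bounds that were recently derived for this problem from the announced subexponential algorithms for 3-SAT.

## 1. Introduction

In Cluster Vertex Deletion (CVD) we are given a graph $G$ with $n$ vertices and $m$ edges, and an integer $k\ge1$. The question is whether deleting at most $k$ vertices leaves a *cluster graph*, that is, a disjoint union of cliques.

**Previous results.** Hüffner et al. [1] solved CVD in time $O^*(2^k)$. Boral, Cygan, Kociumaka and Pilipczuk [2] obtained $O(1.9102^k(n+m))$ time and polynomial space. The base was lowered to 1.811 by Tsur [3] and to 1.7549 by Tian, Xiao and Yang [4].

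In October 2026, manuscripts by OpenAI and Anthropic announced subexponential algorithms for 3-SAT. Kundu, Panolan, Saurabh, Xue and Zehavi [5] state the announced bounds as explicit premises, and we do the same. We need only clause width three. Up to factors polynomial in the input length, the premises are:

- **(V)** 3-SAT with $N$ variables is decidable in deterministic time $2^{O(N\log\log N/\sqrt{\log N})}$.
- **(C)** 3-SAT with $M$ clauses is decidable in deterministic time $2^{O(M/\sqrt{\log M})}$.

From these, [5, §6.8] derives the CVD bounds shown in the table below. Neither premise promises polynomial space.

**New results.**

**Theorem 1.** CVD can be solved deterministically in time $O(1.695^k+k^4(n+m))$ and polynomial space.

**Theorem 2.** After $O(k^4(n+m))$ preprocessing, CVD can be solved deterministically

- (a) in time $2^{O(k\log\log k/\sqrt{\log k})}$ if (V) holds;
- (b) in time $2^{O(k\log\log k/(\log k)^{1/4})}$ if (C) holds.

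| Setting | Previous bound | This paper |
|---|---|---|
| No premise, polynomial space | $1.7549^k$ [4] | $1.695^k$ |
| (V) | $2^{O(k(\log\log k)^2/\sqrt{\log k})}$ [5] | $2^{O(k\log\log k/\sqrt{\log k})}$ |
| (C) | $2^{O(k/(\log k)^{1/18})}$ [5] | $2^{O(k\log\log k/(\log k)^{1/4})}$ |

Theorem 2(a) matches the bound for Vertex Cover in [5]. Attaching a pendant vertex to every vertex reduces Vertex Cover to CVD with the same $k$, so any further improvement would improve that bound too.

**Methods and credit.** Theorem 1 uses the auxiliary conflict graph and exchange arguments of [2], and the twin rule of [3]. Crediting pending two-element constraints in the measure is in the spirit of Wahlström [6]. We add three things:

- Undeletable vertices are carried between branching steps and valued by a potential.
- A new exchange argument improves the worst conflict graphs of [2] (rule F5).
- A replacement lemma shows that, when a branch gains too little potential, another branch can be dropped.

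No case is computer-generated.

Theorem 2(a) rests on a kernel with $O(k)$ vertices. Such a kernel was first obtained by Bessy, Bougeret, Thilikos and Wiederrecht [7] using rainbow matchings, and part (a) can also be deduced from theirs. We give a short fractional version of that approach, with $45k$ vertices. Part (b) needs a new sparsification lemma for CVD, whose first stage follows the scheme of Impagliazzo, Paturi and Zane [8].

## 2. Preliminaries

A $P_3$ is the vertex set of an induced three-vertex path. A *solution* is a set $S$ that meets every $P_3$; equivalently, $G-S$ is a cluster graph. Vertices outside $S$ *survive*, and the components of $G-S$ are *clusters*. In a connected graph that is not a clique, every vertex lies in a $P_3$. A $P_3$, if one exists, can be found in linear time.

For a set $K$, let $N[K]$ be its closed neighbourhood and $N(K)=N[K]\setminus K$. For an edge $uv$, let
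$$D(u,v)=N[u]\mathbin{\triangle}N[v].$$
This is the set of vertices that form a $P_3$ with $u$ and $v$. If it is empty, $u$ and $v$ are *twins*. Adding a twin of a vertex to a cluster graph gives a cluster graph.

If the edge $uv$ has $c$ common neighbours, then
$$|D(u,v)|=\deg u+\deg v-2-2c. \tag{1}$$
For every triangle $uvw$,
$$D(v,w)=D(u,v)\mathbin{\triangle}D(u,w). \tag{2}$$

**Lemma 3.** Let $uv$ be an edge and $S$ a solution with $v\notin S$. Then $(S\setminus\{u\})\cup D(u,v)$ is a solution. If $|D(u,v)\setminus S|\le1$, it is no larger than $S$.

*Proof.* Once $D(u,v)$ is deleted, $u$ is a twin of the surviving vertex $v$. For the size bound, note that $u\notin S$ implies $D(u,v)\subseteq S$. ∎

**Lemma 4.** In time $O(k^4(n+m))$ we can reject $(G,k)$ or find an equivalent instance $(G[W],k)$ with $|W|=O(k^5)$.

*Proof.* Greedily pack disjoint $P_3$s, and reject if there are $k+1$. Otherwise their union $X$ is a solution with $|X|\le3k$.

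For each $v\in X$, greedily find up to $k+1$ copies of $P_3$ in $G-(X\setminus\{v\})$ that pairwise meet only in $v$. Let $X'$ consist of $X$ and all these paths. For each pair in $X'$, mark $k+1$ vertices that complete it to a $P_3$, or all of them if there are fewer. Let $W$ consist of $X'$ and the marked vertices.

Let $S$ be a solution of $G[W]$ with $|S|\le k$, and let $P\not\subseteq W$ be a $P_3$. If $P$ has two vertices in $X'$, that pair has $k+1$ marked completions, so $S$ meets the pair. Otherwise $P\cap X'=\{v\}$ with $v\in X$. The greedy search at $v$ then found $k+1$ paths, so $v\in S$. Hence $S$ is a solution of $G$. The converse direction is immediate. ∎

## 3. The branching framework

A *state* $(G,F)$ has a set $F$ of *frozen* vertices. Its solutions are the solutions of $G$ disjoint from $F$.

An *$F$-cover* is a set $Y$, disjoint from $F$, that meets every $P_3$ meeting $F$. Equivalently, all components of $G-Y$ that meet $F$ are cliques. Let $\tau(G,F)$ be the minimum size of an $F$-cover, or $\infty$ if there is none. We abbreviate
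$$\tau(v)=\tau(G,\{v\})=\min\{|N(K)|: K\text{ is a clique containing }v\}.$$

The *branch* $[B;A]$ deletes $B$ and freezes $A$. It leads to the state $(G-B,F\cup A)$ and lowers the budget by $|B|$. A solution *fits* the branch if it contains $B$ and avoids $F\cup A$. A branch in which $B$ meets $F\cup A$ is always omitted.

We write $[B]$ for $[B;\emptyset]$ and omit braces around single vertices. For a clique $K$, we write $\langle K\rangle=[N(K);K]$; this branch makes $K$ a cluster.

**The potential.** Put $x=0.59$ and define the nonincreasing sequence
$$\varphi_t=1\ \ (t\le0),\quad \varphi_1=x+x^3,\quad \varphi_2=2x^2,\quad \varphi_3=3x^3,\quad \varphi_t=4x^4+x^6\ \ (4\le t\le\infty).$$
For every $t\ge1$, each of the expressions (I)–(III) below is at most $\varphi_t$. Their decimal values are rounded up. For $t>4$ the claim follows from the case $t=4$ by monotonicity.

| | $t=1$ | $t=2$ | $t=3$ | $t=4$ |
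|---|---|---|---|---|
| $\varphi_t$ | 0.795379 | 0.6962 | 0.616137 | 0.52687… |
| (I) $x\varphi_{t-1}+x^3\varphi_{t-3}$ | $\varphi_1$ | 0.675 | $\varphi_3$ | $\varphi_4$ |
| (II) $2x^2\varphi_{t-2}$ | 0.697 | $\varphi_2$ | 0.554 | 0.485 |
| (III) $x\varphi_{t+1}+x^2\varphi_{t-1}$ | 0.759 | 0.641 | 0.554 | 0.526 |

In particular, $x\varphi_{t-1}\le\varphi_t$ for all $t$.

If $s=\tau(G-B,F\cup A)$, the branch $[B;A]$ has *cost* $|B|+s$ and *weight* $x^{|B|}\varphi_s$. The cost is at least $\tau(G,F)$, and at least $\tau(v)$ for every $v\in A$. We use the following bound throughout:

> A branch of cost at least $t$ that deletes at least $j$ vertices has weight at most $x^j\varphi_{t-j}$.

A list of branches is *exhaustive* if some minimum solution of the state fits one of them. It is *good* if, in addition, its total weight is at most $\varphi_{\tau(G,F)}$.

**Proposition 5.** Suppose that either $1\le\tau(G,F)<\infty$, or $F=\emptyset$ and $G$ is nonempty and not 3-regular. Then we can find in polynomial time a good list of bounded length in which every branch deletes or freezes a new vertex.

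Sections 4 and 5 prove this. The rules there compare $\tau$ only with constants, which takes polynomial time by brute force.

*Proof of Theorem 1.* Apply Lemma 4 and start from $F=\emptyset$. At each node of the search tree, do the first of the following that applies.

1. If $G[F]$ contains a $P_3$, reject.
2. If $F\ne\emptyset$ and $\tau(G,F)=0$, discard the components meeting $F$, which are cliques, and continue with $F=\emptyset$.
3. If $G$ is empty, accept.
4. If $F=\emptyset$ and $G$ is 3-regular, stop at a *cubic leaf*.
5. Apply Proposition 5 and explore the branches whose remaining budget is nonnegative.

The depth is linear in the number of vertices. Give a node with budget $k'$ the value $x^{-k'}\varphi_{\tau(G,F)}$. The values of its children sum to at most its own value. Hence, writing $k_\ell$ for the budget at a leaf $\ell$,
$$\sum_\ell x^{-k_\ell}\le x^{-k}/\varphi_4. \tag{3}$$

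At a cubic leaf, treat each component separately. Choose a $P_3$ in it, try deleting each of its three vertices, and run the algorithm with every budget below $k_\ell$. This finds the optimum of the component or shows that it exceeds $k_\ell$. Then add up the optima.

No nonempty proper induced subgraph of a connected 3-regular graph is 3-regular. So these inner runs have no cubic leaves, and by (3) they take time $x^{-k_\ell}k^{O(1)}$ in total.

Applying (3) to the outer tree gives time $x^{-k}k^{O(1)}$. This is $O(1.695^k)$, because $1/x<1.695$. Depth-first search uses polynomial space. ∎

## 4. States with frozen vertices

Let $1\le t=\tau(G,F)<\infty$. We use the first applicable rule.

**F1. A vertex $w\notin F$ forms a $P_3$ with two frozen vertices.** Use $[w]$, of weight at most $x\varphi_{t-1}$.

Otherwise define the conflict graph $H$ on $V(G)\setminus F$ by joining two vertices if they form a $P_3$ with a frozen vertex. The $F$-covers are exactly the vertex covers of $H$. Call the vertices of $N(F)$ *soft*. Every edge of $H$ has a soft end.

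If $w$ is soft and $f\in F$ is adjacent to it, then $D(w,f)\subseteq N_H(w)$. Lemma 3 therefore gives:

> $(*)$ If $w$ is soft and $S$ is a minimum solution with $|N_H(w)\setminus S|\le1$, then $(S\setminus\{w\})\cup N_H(w)$ is a minimum solution.

**F2. A soft vertex $w$ has degree 1 in $H$.** By $(*)$, the single branch $[N_H(w)]$ is good.

**F3. A vertex $w$ has degree at least 3 in $H$.** The list $[w],[N_H(w)]$ is good by (I).

Now every nonisolated soft vertex $w$ has exactly two neighbours in $H$. By $(*)$, some minimum solution contains both of them or neither.

**F4. A soft vertex $w$ has an $H$-neighbour $p$ of degree 2 in $H$.** The list $[N_H(w)],[N_H(p)]$ is exhaustive, and it is good by (II).

**F5. The remaining case.** Apart from isolated vertices, $H$ consists of $t$ disjoint three-vertex paths. The $i$th path has a soft centre $y_i$ and a pair $L_i$ of ends that are not soft.

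If $t\ge5$ or $\tau(G-y_1,F\cup L_1)\ge t+1$, use $[y_1;L_1]$ and $[L_1]$. This list is exhaustive. Deleting $L_1$ leaves $t-1$ of the paths, so the total weight is at most (III). For $t\ge5$ we use here that $\varphi_{t-1}=\varphi_{t+1}$.

Otherwise use $[y_1]$ alone, of weight at most $x\varphi_{t-1}$. We show that it is exhaustive.

Let $R=G-N[F]$. In $G[N[F]]$, every component meets $F$ and no $P_3$ meets $F$, so this is a cluster graph. The edges of $G$ between $N[F]$ and $R$ are exactly the edges of $H$. Consequently, the minimum solutions of the state are the sets $T\cup\{y_i:L_i\not\subseteq T\}$, where $T$ is a solution of $R$ minimising
$$g(T)=|T|+|\{i:L_i\not\subseteq T\}|.$$

Let $Y$ be an $(F\cup L_1)$-cover of $G-y_1$ with $|Y|\le t$, and put $Z=Y\cap V(R)$. The set $Z$ avoids $L_1$ and meets every $P_3$ of $R$ that meets $L_1$.

Suppose $Z$ contains exactly $j$ of the pairs $L_i$. Then $Y$ contains at least $t-1-j$ centres, so $2j\le|Z|\le j+1$. Thus either $|Z|\le1$ or $Z$ is one of the pairs. In both cases $g(T\cup Z)\le g(T)+1$ for every $T$.

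If a minimiser $T$ contains $L_1$, then $T'=(T\cup Z)\setminus L_1$ is a solution of $R$, and
$$g(T')=g(T\cup Z)-1\le g(T).$$
So some minimiser does not contain $L_1$. The corresponding minimum solution contains $y_1$.

## 5. States without frozen vertices

Now $F=\emptyset$, and we need an exhaustive list of weight at most 1.

**Lemma 6 (replacement).** Let $[B;A]$ have cost $\kappa$. If some minimum solution $S$ has at least $\kappa$ vertices in $B\cup N[A]$, then some minimum solution fits $[B;A]$.

*Proof.* Put $M=B\cup N[A]$, and let $Y$ be a minimum $A$-cover of $G-B$. In $G-(B\cup Y)$, every remaining vertex of $M$ lies in a clique component. Hence $(S\setminus M)\cup B\cup Y$ is a solution. It fits the branch and is no larger than $S$. ∎

We call the following consequence *absorption*. Suppose an exhaustive list contains $\langle K\rangle$ with $|N(K)|=3$. If another branch $[B;A]$ in the list has cost at most 3 and satisfies $N(K)\subseteq B\cup N[A]$, then $\langle K\rangle$ can be dropped.

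Again we use the first applicable rule. Throughout, $S$ denotes a minimum solution.

### R1. A vertex $v$ has $\tau(v)\le1$

The branch $[\emptyset;v]$ is exhaustive by Lemma 6.

From now on all degrees are at least 2.

### R2. An edge $uv$ has $|D(u,v)|\le1$

If $D(u,v)=\{a\}$, use $[\{u,v\}]$ and $[a]$. This list is exhaustive by Lemma 3, and $x^2+x<1$.

If $u,v$ are twins, then by Lemma 3 $S$ contains both or neither. When $\tau(v)\le2$, the branch $[\emptyset;v]$ is exhaustive by Lemma 6. Otherwise use $[\{u,v\}]$ and $[\emptyset;v]$, of weight at most $x^2+\varphi_3<0.965$.

From now on $|D|\ge2$ on every edge. By (2), every triangle $uvw$ satisfies
$$|D(u,v)\cup D(u,w)|\ge3. \tag{4}$$

### R3. A vertex $v$ of degree 2 has adjacent neighbours $a,b$

Use $[\emptyset;v]$ and $[\{v\}\cup D(a,b)]$. If $S$ contains $v$ and one of $a,b$, Lemma 6 applies to the first branch. So the list is exhaustive. Its weight is at most $\varphi_2+x^3<0.902$.

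### R4. Two vertices of degree 2 are adjacent

If their component is a cycle, delete any one of its vertices. This is exhaustive by symmetry.

Otherwise there is a path $b,v,a,a'$ with $\deg v=\deg a=2$ and $\deg b\ge3$. Use
$$\langle\{v,a\}\rangle,\quad\langle\{a,a'\}\rangle,\quad\langle\{v,b\}\rangle.$$
If $S$ has at least two vertices on the path, Lemma 6 applies to the first branch. Otherwise its only vertex on the path is $v$ or $a$, and it fits the second or third branch. The weight is at most $2x^2+x^3<0.902$.

### R5. A clique $K$ has $|K|\ge3$ and $|N(K)|\le3$

Such a clique can be found by trying all candidates for $N(K)$. By (4), $|N(K)|=3$. If $|S\cap N[K]|\ge3$, Lemma 6 applies to $\langle K\rangle$.

Suppose $|S\cap N[K]|\le2$. If two vertices $u,v\in K$ survived, then $D(u,v)\subseteq N(K)$ would use both deletions. A third vertex of $K$ would then survive, contradicting (4). Hence $|K|=3$ and $S\cap N[K]=K\setminus\{w\}$ for some $w\in K$.

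So $\langle K\rangle$ alone suffices if $|K|\ge4$. If $|K|=3$, add the three branches $[K\setminus\{w\};N(K)\cup\{w\}]$ for $w\in K$, and consider their least cost.

- If it is 2, a branch of that cost is exhaustive on its own, by Lemma 6.
- If it is 3, drop $\langle K\rangle$ by absorption. The weight is at most $3x^2\varphi_1<0.831$.
- Otherwise the weight is at most $x^3+3x^2\varphi_2<0.933$.

From now on every clique with at least three vertices has at least four neighbours. Moreover,
$$\tau(v)\ge\min(\deg v,4)\quad\text{for every }v. \tag{5}$$
Indeed, a clique violating (5) would be an edge $vw$ with $\deg v\le4$ and $N[w]\subseteq N[v]$. Then $\deg w\le\deg v-2\le2$, and R1 or R3 would apply to $w$.

### R6. A vertex $v$ has degree 2

Its neighbours $a,b$ are nonadjacent and have degree at least 3. Choose $S$ avoiding $v$ if possible. By Lemma 6, if $v\in S$ then $a,b\notin S$.

**Both neighbours have degree at least 4.** Use $\langle\{v\}\rangle$, $\langle\{v,a\}\rangle$, $\langle\{v,b\}\rangle$ and $[v;a]$. By (5), the weight is at most $x^2+2x^4+x\varphi_3<0.955$.

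**One neighbour has degree 3.** Say $N(a)=\{v,p,q\}$. We can name $p,q$ so that
$$B_p=D(a,p)\quad\text{and}\quad B_q=D(a,q)\cup\{p\}$$
both have at least three elements. If $p,q$ are nonadjacent, this follows from (1). If they are adjacent, then $p\notin D(a,q)$, so $|B_q|\ge3$ under either naming. Also, $D(a,p)$ and $D(a,q)$ both contain $v$, and their union is $N(\{a,p,q\})$, which has size at least 4. So one of them has size at least 3.

Use
$$\langle\{v,a\}\rangle,\quad\langle\{v,b\}\rangle,\quad[\{a,b\};\{v,p,q\}],\quad[B_p;\{a,b,p\}],\quad[B_q;\{a,b,q\}].$$
If $S$ contains at least three of $v,a,b,p,q$, Lemma 6 applies to the first branch. Suppose it contains at most two. If $v$ survives, then $a\in S$ and $S$ fits the second or third branch. If $v\in S$, then $p$ or $q$ survives and $S$ fits the fourth or fifth.

If one of the last three branches has cost at most 3, drop the first branch by absorption. The weight is then at most $x^2+3x^3<0.965$. Otherwise the weight is at most
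$$2x^3+x^2\varphi_2+2x^3\varphi_1<0.980.$$

From now on all degrees are at least 3.

### R7. An edge $uv$ has $D(u,v)=\{a,b\}$

Let $C=N(u)\cap N(v)$. By Lemma 3, we may assume that $S$ has one of four types:

1. $u,v\in S$;
2. $a,b\in S$, and $u,v$ survive;
3. $v\in S$, and $u,a,b$ survive;
4. $u\in S$, and $v,a,b$ survive.

Up to symmetry there are two cases.

**Case A: $a\in N(u)$ and $b\in N(v)$.** Here $C\neq\emptyset$. Solutions of types 3 and 4 contain, respectively,
$$B_u=D(u,a)\cup(C\cap N(b)),\qquad B_v=D(v,b)\cup(C\cap N(a)).$$
Both sets have size at least 2. Also $v\in B_u$, $u\in B_v$ and $C\subseteq B_u\cup B_v$.

*Suppose $|C|\ge2$.* If both sets had size 2, then $|C|=2$ and $D(u,a)=\{v,c\}$ for some $c\in C$. This would give $\deg a=2$. So one of the sets has size at least 3. Use
$$[\{u,v\}],\quad[\{a,b\};\{u,v\}],\quad[B_u;u],\quad[B_v;v].$$
By (5), $\tau(u),\tau(v)\ge4$. The weight is therefore at most
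$$x^2+2x^2\varphi_2+x^3\varphi_1<0.997.$$

*Suppose $C=\{c\}$.* If $c$ is not adjacent to $a$, then $|B_u|\ge4$ by (1). Likewise, if $c$ is not adjacent to $b$, then $|B_v|\ge4$. If $c$ is adjacent to both, then both sets have size at least 3. Use
$$\langle\{u,v\}\rangle,\quad\langle\{u,v,c\}\rangle,\quad[\{u,v\};\{a,b,c\}],\quad[B_u;\{u,b\}],\quad[B_v;\{v,a\}].$$
If $S$ contains at least three of $u,v,a,b,c$, Lemma 6 applies to the first branch. Otherwise $S$ fits one of the other four, according to its type.

If one of the last three branches has cost at most 3, drop the first branch by absorption. The weight is then at most
$$x^4+x^2+\max(x^2+x^4,\,2x^3)<0.939.$$
Otherwise the weight is at most
$$x^3+x^4+x^2\varphi_2+\max(x^2\varphi_2+x^4,\,2x^3\varphi_1)<0.933.$$

**Case B: $a,b\in N(u)$.** Here $N(v)=C\cup\{u\}$. By (5), $\tau(v)\ge3$ and $\tau(u)\ge4$.

A solution of type 3 that contains $C$ becomes one of type 4 when we exchange $v$ for $u$. So type 3 is needed only if some $c\in C$ forms a triangle with $a,b$.

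If there is no such $c$, use
$$[\{u,v\}],\quad[\{a,b\};\{u,v\}],\quad[u;\{v,a,b\}].$$
If there is such a $c$, every solution of type 4 contains it, because $\{v,c,a\}$ is a $P_3$. In that event replace the third branch by the two branches
$$[\{u,c\};\{v,a,b\}],\quad[D(u,a)\cup D(u,b);u].$$
The last of these has weight at most $x^3\varphi_1$, by (4).

Let $\kappa\ge3$ be the cost of $[u;\{v,a,b\}]$. The cost of $[\{u,c\};\{v,a,b\}]$ is at least $\kappa$. If $\kappa\ge4$, the weight is at most
$$x^2+x^2\varphi_2+\max(x\varphi_3,\,x^2\varphi_2+x^3\varphi_1)<0.997.$$

If $\kappa=3$, Lemma 6 turns every minimum solution of type 2 that meets $C$ into one of type 4. We may therefore replace the second branch by $\langle N[v]\rangle$, or omit it if $N[v]$ is not a clique. The weight is then at most
$$x^2+x^4+\max(x\varphi_2,\,x^2\varphi_1+x^3\varphi_1)<0.910.$$

From now on $|D|\ge3$ on every edge.

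### R8. Some vertex has degree at least 5

Every clique $K$ with $|K|\ge3$ now has $|N(K)|\ge5$. To see this, take a triangle in $K$. Its three sets $D$ lie in $N(K)$ and have total size at least 9. By (2), no vertex lies in all three.

It follows that $\deg v\ge5$ implies $\tau(v)\ge5$. The only possible exception would be an edge $vw$ with $\deg v=5$ and $N[w]\subseteq N[v]$, and this would force $\deg w\le2$.

If some edge $vw$ has $\deg v\ge5$ and $|D(v,w)|\ge4$, use $[v]$, $[w;v]$ and $[D(v,w);v]$. The weight is at most
$$x+x\varphi_4+x^4\varphi_1<0.998.$$

Otherwise $|D|=3$ on every edge incident with a vertex of degree at least 5. Let $\deg v=d\ge5$ and $w\in N(v)$. By (1), $v$ and $w$ have a common neighbour $w'$. By (2), $|D(w,w')|$ is even, hence at least 4. So $w$ and $w'$ have degree at most 4, and by (1) exactly 4.

Applying (1) to $vw$ now shows that $G[N(v)]$ is regular of degree $(d-1)/2\le3$. There is no 3-regular graph on seven vertices. Hence $d=5$, the graph $G[N(v)]$ is a 5-cycle, and each of its vertices has exactly one neighbour outside $N[v]$.

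If $v$ survives, Lemma 3 lets us enlarge its cluster, one vertex at a time, to a triangle. Use $[v]$ and the branches $\langle K\rangle$ for the five triangles $K$ containing $v$. The weight is at most $x+5x^5<0.948$.

### R9. A vertex $v$ has degree 4

All degrees are now 3 or 4. By (1), every edge lies in at most one triangle, and every triangle has at most one vertex of degree 3. In particular, the edges of $G[N(v)]$ form a matching.

If $G[N(v)]$ has two isolated vertices $w,w'$, use $[v]$, $\langle\{v,w\}\rangle$, $\langle\{v,w'\}\rangle$ and $[\{w,w'\};v]$. The weight is at most $x+2x^5+x^2\varphi_2<0.976$.

Otherwise $N[v]$ is the union of two triangles $T=\{v,w,w'\}$ and $T'=\{v,z,z'\}$. If $v$ survives, its cluster lies in one of them. Consider the branches $\langle K\rangle$ with $\{v\}\subsetneq K\subseteq T$.

- If $\deg w=\deg w'=4$, their total weight is $2x^5+x^6$.
- If, say, $\deg w=3$, Lemma 3 lets us add $w$ to the cluster $\{v\}$ or $\{v,w'\}$. These two clusters are therefore unnecessary. The remaining branches $\langle\{v,w\}\rangle$ and $\langle T\rangle$ have total weight $x^4+x^5$.

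The same holds for $T'$, and $2x^5+x^6<x^4+x^5$. So if some neighbour of $v$ has degree 3, these branches together with $[v]$ form an exhaustive list of weight at most $x+2(x^4+x^5)<0.976$.

Finally, suppose all four neighbours have degree 4. Use $[v]$, the three branches for $T'$, and $[\{z,z'\};v]$. The last branch leads to a state handled by F5 with $t=2$. Replace it by its compositions with the branches of F5. Those branches have total weight at most $\max(x\varphi_3+x^2\varphi_1,\,x\varphi_1)<0.641$. The whole list has weight at most
$$x+2x^5+x^6+0.641x^2<0.999.$$

If none of R1–R9 applies, $G$ is 3-regular. This proves Proposition 5 and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2(a)

**Lemma 7.** In polynomial time we can reject $(G,k)$ or reduce it to an equivalent instance with budget at most $k$ and at most $45k$ vertices.

*Proof.* As in Lemma 4, reject or find a solution $X$ with $|X|\le3k$. We maintain a partition $V(G)=A\cup B\cup R$, starting with $A=X$, $B=\emptyset$ and $R=V(G)\setminus X$. Vertices only ever move into $B$. The invariant is that $G[R\cup\{b\}]$ is a cluster graph for every $b\in B$.

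Let $R_1,R_2,\dots$ be the components of $G[R]$, which are cliques, and put $B_i=N(R_i)\cap B$. By the invariant, the sets $B_i$ are disjoint, and the vertices of each $R_i$ are twins in $G-A$. Repeat the first applicable step below.

*Step 1.* If $|R_i|<2|B_i|$ for some $i$, move $R_i$ to $B$.

*Step 2.* If $A\neq\emptyset$, consider the $P_3$s with one vertex in $A$ and two in $R$. Use linear programming to look for nonnegative weights on them such that each vertex of $A$ has total weight at least 1 and each vertex of $R$ has total weight at most $1/2$.

Suppose such weights exist, and let $S$ be a minimum solution. Every weighted path through $A\setminus S$ meets $S\cap R$, so $|A\setminus S|\le|S\cap R|/2$. Since Step 1 does not apply, also $\sum_{R_i\subseteq S}|B_i|\le|S\cap R|/2$. Hence
$$S'=(S\setminus R)\cup A\cup\bigcup_{R_i\subseteq S}B_i$$
is no larger than $S$. It is a solution: each $R_i\subseteq S$ returns as an isolated clique, and every other restored vertex is a twin of a survivor. So we delete $A$, lower the budget by $|A|$, and restart. We reject if the budget becomes negative.

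Suppose no such weights exist. Farkas' lemma gives numbers $\alpha_a\ge0$ for $a\in A$ and $\beta_z\ge0$ for $z\in R$ such that $\sum\beta_z<2\sum\alpha_a$, and $\beta_z+\beta_{z'}\ge\alpha_a$ for each of these paths $\{a,z,z'\}$. For $\theta>0$ put
$$A_\theta=\{a:\alpha_a\ge\theta\},\qquad R_\theta=\{z:\beta_z\ge\theta/2\}.$$
Then
$$\int_0^\infty|R_\theta|\,d\theta=2\sum\beta_z<4\int_0^\infty|A_\theta|\,d\theta.$$
So some $\theta$ has $|R_\theta|<4|A_\theta|$. Move $A_\theta\cup R_\theta$ to $B$. The invariant is preserved, because $R_\theta$ meets each of these paths through $A_\theta$.

*Termination.* If we do not restart, the process ends with $A=\emptyset$. Step 2 has moved at most $5|X|$ vertices.

Charge each application of Step 1 to the vertices of $B_i$, at most 2 per vertex. Afterwards no vertex of $R_i\cup B_i$ has a neighbour in $R$. So only vertices moved by Step 2 are charged, and each at most once. Thus $|B|\le15|X|\le45k$, and we are done if $R=\emptyset$.

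Otherwise some set $R_i$ of twins has $N(R_i)=B_i$ and $|R_i|>|B_i|$. Remove one vertex $z\in R_i$, keep the budget, and restart. This preserves the optimum. A solution of $G-z$ that leaves a vertex of $R_i\setminus\{z\}$ also solves $G$. In any other solution of $G-z$, replacing $R_i\setminus\{z\}$ by $B_i$ gives a solution of $G$ that is no larger.

Every restart removes a vertex, so the total time is polynomial. ∎

To prove Theorem 2(a), apply Lemmas 4 and 7. Introduce a variable for each vertex and a clause for each $P_3$. A tree of binary adders checks the budget with $O(k)$ gates of fan-in two. Each gate is expressed by one new variable and $O(1)$ clauses of width at most three. The resulting 3-CNF formula has $O(k)$ variables, and (V) gives the stated bound. ∎

## 7. Proof of Theorem 2(b)

**Lemma 8.** Let $2\le\Delta\le n$ be an integer. In time $2^{O(n\log\Delta/\Delta)}n^{O(1)}$, an $n$-vertex CVD instance can be reduced to a disjunction of $2^{O(n\log\Delta/\Delta)}$ 3-CNF formulas, each with $O(n\Delta\log\Delta)$ clauses.

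*Proof.* **Stage 1: branching.** Edges are blue or red, and the solution must meet every red edge. Initially all edges are blue. Apply the first applicable rule below, charging deletions to the budget.

1. If $v$ has at least $\Delta$ red neighbours, either delete $v$ or delete all its red neighbours.
2. If a blue edge $uv$ has $|D(u,v)|\ge\Delta$, either colour it red or delete $D(u,v)$.

Every solution that meets all red edges is consistent with one of the two alternatives.

Red degrees never exceed $\Delta$, so at most $n\Delta$ edges are coloured along a root-to-leaf path. Such a path has at most $n(\Delta+1)$ steps, and at most $n/\Delta$ of them take the second alternative. The number of leaves is therefore at most
$$\sum_{j\le n/\Delta}\binom{n(\Delta+1)}{j}=2^{O(n\log\Delta/\Delta)}.$$

Fix a leaf, and let $U$ be the unknown set of survivors. We use $O(n\Delta)$ clauses to forbid red edges inside $U$. It remains to express that $G[U\cap Q]$ is a cluster graph for each component $Q$ of the blue graph.

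**Stage 2: components with a vertex of high degree.** Suppose $Q$ contains a vertex $v$ of degree at least $10\Delta$ in $G$. Put $W=N[v]$.

We claim that $|N[w]\mathbin{\triangle}W|\le2\Delta$ for all $w\in Q$. This holds for $v$. Suppose it holds for $w$ and $ww'$ is blue. Then $|N[w']\mathbin{\triangle}W|\le3\Delta$, so $|N[w']\cap W|>7\Delta$. Fewer than $2\Delta$ of these vertices are red neighbours of $v$ or $w'$. Thus $v$ and $w'$ are joined by a blue path of length at most two. Every blue edge has $|D|<\Delta$, so the claim holds for $w'$.

Let $L$ be the set of blue neighbours of $v$, so $|L|\ge9\Delta$. Each vertex of $L$ has fewer than $\Delta$ neighbours outside $W$. Each vertex of $Q\setminus W$ has at least $|L|-2\Delta\ge|L|/2$ neighbours in $L$. Hence $|Q\setminus W|\le2\Delta$, and every vertex of $Q$ has at most $4\Delta$ non-neighbours in $Q$.

For each such $Q$, guess one of the following.

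- The set $U\cap Q$ is a clique. Enforce this with $O(|Q|\Delta)$ clauses, one for each non-edge.
- Two specified nonadjacent vertices of $Q$ survive. Delete their common neighbours in $Q$, which leaves at most $8\Delta$ vertices of $Q$.

There are at most $|Q|^2$ guesses for $Q$. Since $|Q|\ge9\Delta$, the total number of combinations is $2^{O(n\log\Delta/\Delta)}$.

**Stage 3: the remaining components.** Let $G'$ be the disjoint union of what remains of the graphs $G[Q]$, over all blue components $Q$ without a clique constraint. Its maximum degree is below $10\Delta$. Greedily number its vertices with $\Delta^{O(1)}$ labels so that distinct vertices at distance at most three get different labels.

For each vertex $v$, a circuit with $O(\Delta\log\Delta)$ gates computes the size and the least label of $N_{G'}[v]\cap U$. Require both values to agree across every edge of $G'[U]$. This takes $O(\log\Delta)$ gates per edge.

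A cluster graph passes this test. Conversely, suppose the test is passed. For two adjacent survivors, the vertices attaining their least labels are at distance at most three, so they coincide. Each component of $G'[U]$ therefore has a vertex adjacent to all its other vertices. The component is also regular, so it is a clique.

Finally, check the budget with $O(n)$ gates and convert all gates to 3-CNF. ∎

To prove Theorem 2(b), apply Lemmas 4 and 7, and pad with isolated vertices so that $n=45k$. Apply Lemma 8 with $\Delta=\Theta((\log k)^{1/4})$ and solve each formula using (C). The logarithm of the running time is
$$O\!\left(\frac{k\log\Delta}{\Delta}+\frac{k\Delta\log\Delta}{\sqrt{\log k}}\right)=O\!\left(\frac{k\log\log k}{(\log k)^{1/4}}\right).$$
This proves Theorem 2(b). ∎
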